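\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand\Z{\mathbb{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Iterational depth of metabelian groups]{Affine maps and iterational depth of metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Erschler's theorem that the iterated identities of a finitely generated metabelian group have uniformly bounded depth. It rests on Hilbert's basis theorem and one observation: if every orbit of an affine map $x\mapsto ax+v$ of a module over a commutative ring passes through zero, then the orbit of zero is a finite submodule. The same observation gives an upper bound for the depth which is attained for lamplighter groups.
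\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_n)$ be a group word, $n\ge 1$, and let $G$ be a group. Each choice of $x_2,\dots,x_n\in G$ defines a {\it verbal map}
$$
\phi:G\to G,\qquad \phi(x)=w(x,x_2,\dots,x_n).
$$
We write $\phi^d$ for its $d$-th iterate and put $w_{\circ d}(x_1,\dots,x_n)=\phi^d(x_1)$. The word $w$ is an identity of $G$ when its verbal maps send every point to $e$. If we ask only that every point reach $e$ sooner or later, then $x_1^p$ ($p$ prime) defines the class of $p$-groups, and $[x_1,x_2]$ defines the class of Engel groups. The general notion is due to Erschler \cite{erschler}.

\begin{definition}
The word $w$ is an (Engel type) {\it iterated identity} of $G$ if for all $x_1,\dots,x_n\in G$ we have $w_{\circ d}(x_1,\dots,x_n)=e$ for some $d\ge 1$. The supremum of the least such $d$, over all tuples, is denoted by $s(w,G)$. The {\it iterational depth} $s(G)$ is the supremum of $s(w,G)$ over all iterated identities of $G$, on any number of letters, that are non-trivial in the free group. The group $G$ is {\it bounded} if it has a non-trivial iterated identity and $s(G)<\infty$.
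\end{definition}

The main theorem of \cite{erschler} states that finitely generated metabelian groups are bounded. Mikhailov \cite{mikhailov} showed that this fails for finitely generated solvable groups of derived length three.

The only earlier proof of the theorem that we know is the original one \cite[Section 7]{erschler} (all references are to the arXiv version). It first reduces the problem to an affine map of an Abelian normal subgroup $N$. It then treats the torsion subgroup of $N$ and the torsion-free quotient separately, by tensoring cyclic submodules with $\Z/p\Z$ and with $\mathbb{Q}$. Each part splits again, according to whether the resulting dimension is finite or infinite. In the infinite dimensional cases, special values of $x_2,\dots,x_n$ are used to control the coefficients of the affine map. A count inside a finite subgroup ends the proof.

We keep Erschler's reduction and her final count, and replace everything between them by two lemmas of a few lines each. The first says that the orbit of zero is a finite submodule. The linear part of the map is therefore nilpotent modulo the largest finite submodule. The second lemma bounds its index of nilpotence, using the fact that an ideal of a Noetherian ring contains a power of its radical. No tensor products, dimensions or primes appear, and the coefficients of the affine map are never examined. The use of Noetherian modules for metabelian groups goes back to P.~Hall \cite{hall}, whose maximal condition for normal subgroups is also used in \cite{erschler}.

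The text is arranged as follows. Section \ref{sectionbasic} contains, with proofs, the elementary steps taken from \cite{erschler}. Section \ref{sectionaffine} contains the two lemmas. In Section \ref{sectionmetabelian} we deduce

\begin{maintheorem}[Erschler; Theorem \ref{theoremmetabelian} below]
Every finitely generated metabelian group $G$ satisfies $1\le s(G)<\infty$, that is, $G$ is bounded.
\end{maintheorem}

Section \ref{sectionsharp} is a complement, not needed for this theorem. There we show that $w_{\circ s(G)}$ is an identity of $G$ for every iterated identity $w$, and we recover the upper bounds of \cite{erschler} for wreath products.

\section{Basic facts about verbal maps}\label{sectionbasic}

As in \cite{erschler}, a map $\phi$ from a group $X$ to itself is called {\it recurrent} if for every $x\in X$ there is $d\ge 1$ with $\phi^d(x)=e$. Thus $w$ is an iterated identity exactly when all its verbal maps are recurrent.

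\begin{remark}\label{remarkcount}
Let $\phi:X\to X$ be recurrent, let $x\in X$, and let $d\ge 1$ be minimal with $\phi^d(x)=e$. Then $d\le k+\#\phi^{k+1}(X)$ for every $k\ge 0$.
\end{remark}

\begin{proof}
The points $\phi(x),\dots,\phi^d(x)$ are distinct, since $\phi^i(x)=\phi^j(x)$ with $1\le i<j\le d$ would give $\phi^{d-j+i}(x)=e$. All but the first $k$ of them lie in $\phi^{k+1}(X)$.
\end{proof}

For a metabelian group $G$ we put $N=[G,G]$ and $R=\Z[G/N]$. The ring $R$ is commutative. The Abelian group $N$, written additively, is an $R$-module: the image $\bar g\in G/N$ of $g\in G$ acts by $x\mapsto gxg^{-1}$.

\begin{lemma}\label{lemmavalues}
Let $w$ be an iterated identity of an infinite finitely generated metabelian group $G$. Then all values of $w$ lie in $N$.
\end{lemma}

\begin{proof}
There is $g\in G$ of infinite order. Otherwise $G/N$ would be finite, so $N$ would be a finitely generated Abelian torsion group, and $G$ would be finite.

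Let $r_i$ be the exponent sum of $x_i$ in $w$. Substitute $g$ for $x_i$ and $e$ for the other letters. For $i=1$ the value of $w_{\circ d}$ is $g^{r_1^d}$, so $r_1=0$. For $i\ge 2$ its value is then $g^{r_i}$ for all $d\ge 1$, so $r_i=0$. Hence $w$ vanishes on the Abelian group $G/N$.
\end{proof}

\begin{lemma}\label{lemmaaffine}
Let $\phi$ be a verbal map of a metabelian group $G$, and suppose that $v=\phi(e)$ lies in $N$. Then there is $a\in R$ such that $\phi(x)=ax+v$ for all $x\in N$.
\end{lemma}

\begin{proof}
Write $w=u_0x_1^{l_1}u_1\cdots x_1^{l_m}u_m$, where the $u_j$ are words in $x_2,\dots,x_n$. Let $\alpha_j\in G$ be the value of $u_0\cdots u_{j-1}$. Then
$\phi(x)=\bigl(\prod_{j=1}^m\alpha_jx^{l_j}\alpha_j^{-1}\bigr)v$, so we can take
\begin{equation}\label{eqa}
a=\sum_{j=1}^m l_j\bar\alpha_j. \qedhere
\end{equation}
\end{proof}

\section{Dynamics of affine maps of modules}\label{sectionaffine}

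In this section $R$ is any commutative ring and $M$ is an $R$-module. An {\it affine map} of $M$ is a map $\phi(x)=ax+v$ with $a\in R$ and $v\in M$. By induction on $d$, it satisfies
\begin{equation}\label{eqiterate}
\phi^d(x)=a^dx+\phi^d(0).
\end{equation}

\begin{lemma}\label{lemmaorbit}
If $\phi(x)=ax+v$ is recurrent, then the orbit $O=\{\phi^d(0):d\ge 0\}$ is a finite submodule of $M$. More precisely, $O=\{x\in M: a^px=x\}$ for some $p\ge 1$.
\end{lemma}

\begin{proof}
Take $p\ge 1$ with $\phi^p(0)=0$. Then $O$ is finite, and $\phi^p$ fixes each of its points. Conversely, let $\phi^p(x)=x$ and choose $d$ with $\phi^d(x)=0$. Then $x=\phi^{pd}(x)=\phi^{pd-d}(0)\in O$. So $O$ is the set of fixed points of $\phi^p$. By \eqref{eqiterate} we have $\phi^p(x)=a^px$. This map is $R$-linear, so its fixed points form a submodule.
\end{proof}

\begin{lemma}\label{lemmauniform}
Let $R$ be Noetherian and $M$ finitely generated. There are a finite submodule $T\subset M$ and an integer $k\ge 1$ such that $a^kM\subset T$ for every recurrent affine map $\phi(x)=ax+v$ of $M$.
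\end{lemma}

\begin{proof}
The module $M$ is Noetherian, so it has a maximal finite submodule $T$. A sum of two finite submodules is finite, so $T$ contains every finite submodule. Let
$$
J=\{b\in R:\ b^dM\subset T\text{ for some }d\ge 1\}
$$
be the radical of the annihilator of $M/T$. This ideal has finitely many generators $b_1,\dots,b_m$. Choose $c\ge1$ with $b_i^cM\subset T$ for all $i$, and put $k=mc$. In any product of $k$ generators one of them occurs at least $c$ times, so $J^kM\subset T$.

It remains to show that $a\in J$ whenever $\phi(x)=ax+v$ is recurrent. By Lemma \ref{lemmaorbit}, the orbit of $0$ lies in $T$. Given $x\in M$, choose $d$ with $\phi^d(x)=0$. By \eqref{eqiterate},
$$
a^dx=-\phi^d(0)\in T.
$$
Applying this to a finite generating set of $M$ and taking the largest of the exponents $d$, we obtain $a^dM\subset T$. Thus $a\in J$.
\end{proof}

\section{Metabelian groups}\label{sectionmetabelian}

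\begin{theorem}\label{theoremmetabelian}
Every finitely generated metabelian group $G$ satisfies $1\le s(G)<\infty$.
\end{theorem}

\begin{proof}
The non-trivial word $[[x_1,x_2],[x_3,x_4]]$ is an identity of $G$, so $s(G)\ge 1$. If $G$ is finite, Remark \ref{remarkcount} with $k=0$ gives $s(G)\le \#G$. Suppose that $G$ is infinite.

The commutative ring $R=\Z[G/N]$ is finitely generated, hence Noetherian by Hilbert's basis theorem \cite[Chapter 7]{am}. The commutators of pairs of elements of a finite generating set of $G$ generate $N=[G,G]$ as a normal subgroup, that is, as an $R$-module. So Lemma \ref{lemmauniform} applies to $M=N$. The resulting $T$ and $k$ depend only on $G$.

Let $\phi$ be any verbal map of any iterated identity of $G$. By Lemmas \ref{lemmavalues} and \ref{lemmaaffine}, it maps $G$ into $N$, and its restriction to $N$ is a recurrent affine map $x\mapsto ax+v$. Therefore
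$$
\phi^{k+1}(G)\subset\phi^k(N)=a^kN+\phi^k(0)\subset T+\phi^k(0).
$$
The last set has $\#T$ elements, and Remark \ref{remarkcount} gives $s(G)\le k+\#T$.
\end{proof}

\section{A sharper bound. Wreath products}\label{sectionsharp}

The submodule in Lemma \ref{lemmaorbit} can be non-zero, as it is for $x\mapsto x+1$ on $\Z/2\Z$. We now show that this never happens for the maps that come from iterated identities. The proof substitutes powers of a single element for $x_2,\dots,x_n$, a device also used in \cite[Lemma 7.3]{erschler}.

\begin{proposition}\label{propositionfixed}
If $w$ is an iterated identity of a metabelian group $G$, then $w(e,x_2,\dots,x_n)=e$ for all $x_2,\dots,x_n\in G$.
\end{proposition}

\begin{proof}
Let $\phi$ be the verbal map and put $v=\phi(e)$. Suppose first that $G$ is Abelian. In additive notation $\phi(x)=rx+v$, where $r$ is the exponent sum of $x_1$ in $w$. The iterated identity at $(v,0,\dots,0)$ gives $r^dv=0$ for some $d$. By \eqref{eqiterate}, $\phi^{d+1}(0)=\phi^d(v)=\phi^d(0)$, so $\phi$ has a fixed point. A recurrent map can fix no point other than $0$. Hence $v=\phi(0)=0$.

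In general, the Abelian case applied to $G/N$ gives $v\in N$. By Lemma \ref{lemmaaffine}, $\phi(x)=ax+v$ on $N$. Suppose that $v\ne 0$. The finite module $O$ of Lemma \ref{lemmaorbit} is then non-zero, so it contains a simple submodule $S\cong R/\mathfrak m$, where $K=R/\mathfrak m$ is a finite field. The image of $G$ in $K^\times$ is cyclic. Choose $g\in G$ whose image generates it, and replace each of $x_2,\dots,x_n$ by a power of $g$ with the same image in $K^\times$.

The new verbal map fixes $e$, by the Abelian case applied to $\langle g\rangle$. On $N$ it is therefore $x\mapsto a'x$, and \eqref{eqa} shows that $a'\equiv a \pmod{\mathfrak m}$. So it acts on $S$ as multiplication by $a$. Since $a^p$ is the identity on $O$, this map permutes the non-zero elements of $S$. It is thus not recurrent, a contradiction.
\end{proof}

\begin{corollary}\label{corollarysharp}
Let $G$ be a finitely generated metabelian group.

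i) For every iterated identity $w$ of $G$, the word $w_{\circ s(G)}$ is an identity of $G$.

ii) Suppose that $G$ is infinite, and let $\nu\ge 0$ be such that $a^\nu N=0$ for every $a\in R$ that acts nilpotently on $N$. Then $s(G)\le \nu+1$.
\end{corollary}

\begin{proof}
i) Every orbit reaches $e$ within $s(G)$ steps, and by Proposition \ref{propositionfixed} it stays there.

ii) By Proposition \ref{propositionfixed} and Lemma \ref{lemmaaffine}, a verbal map $\phi$ of an iterated identity has the form $x\mapsto ax$ on $N$. Each of the finitely many generators of the module $N$ is killed by a power of $a$, so $a$ acts nilpotently. By Lemma \ref{lemmavalues}, $\phi^{\nu+1}(G)\subset a^\nu N=0$.
\end{proof}

Part i) is the formally stronger form of boundedness used in \cite{mikhailov}. An integer $\nu$ as in ii) always exists, because the annihilator of $N$ contains a power of its radical.

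\begin{example}
Let $\Lambda=(\Z/m\Z)[t,t^{-1}]$, and let $G=\Lambda\rtimes\langle t\rangle$ be the wreath product with acting group $\Z$ and lamp group $\Z/m\Z$. If $m=0$, then $s(G)\le 2$. If $m\ge 2$ has prime factorization $\prod p_i^{k_i}$, then $s(G)\le 1+\max k_i$.
\end{example}

\begin{proof}
Here $N=(t-1)\Lambda\cong\Lambda$, and the image of $R$ in the endomorphism ring of $N$ is $\Lambda$. For $m=0$ this ring is a domain, so we can take $\nu=1$. For $m\ge 2$ a nilpotent element of $\Lambda$ vanishes in each domain $\Lambda/p_i\Lambda$. It is therefore divisible by $\prod p_i$, and we can take $\nu=\max k_i$.
\end{proof}

Both inequalities are equalities by \cite[Propositions 6.1 and 6.3]{erschler}, so the bound in Corollary \ref{corollarysharp} is attained for every $\nu\ge 1$.

\subsection{A question}
Integral group rings of finitely generated nilpotent groups are Noetherian \cite{hall}, but both lemmas of Section \ref{sectionaffine} use commutativity. Our argument therefore does not answer the following.

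\begin{question}
Is every finitely generated Abelian-by-nilpotent group bounded?
\end{question}

\end{document}
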